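\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Measure and distribution potentials]
{Riesz bases of projections for 1D Dirac operators with measure and
distribution potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the operators
$$L_{bc}(v)\,y=iB\,\frac{dy}{dx}+v\,y,\qquad x\in[0,\pi],$$
where $B$ is a real invertible diagonal matrix; $B=\diag(1,-1)$ gives Dirac
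operators. The potential $v$ may be the sum of a finite complex measure, a
distribution $u$ such that
$$\sup_{\mu\in\R}\int_\R\frac{|\hat u(\xi)|\,d\xi}{R+|\xi-\mu|}\to0
\quad\text{as } R\to\infty,$$
and a distribution $w$ such that the primitives of $e^{i\mu x}w$, $\mu\in\R$,
are equicontinuous and have uniformly bounded $p$-variation for some $p<2$.
For all regular boundary conditions ($bc$), the spectrum splits into clusters
of bounded size whose root projections form a Riesz basis of projections.
The only further assumption is a nondegeneracy condition on the atoms of $v$,
and it cannot be dropped.

For Dirac operators whose potentials in this class have no atoms and have
Fourier coefficients $v_k\to0$, the root projections $P_n$ are eventually
one-dimensional for strictly regular $bc$ and two-dimensional otherwise.
If $(v_k)\in\ell^q$, $1<q<\infty$, then $\sum\|P_n-P_n^0\|^q<\infty$, where
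$P_n^0$ are the projections of the free operator. A decreasing majorant
$|v_k|\le\omega(|k|)$ is admissible if $\sum\omega(k)/k<\infty$, and no weaker
condition on $\omega$ gives uniform bounds for the projections.
\end{abstract}
\maketitle

{\it Keywords}: Dirac operators, Riesz bases, regular boundary conditions,
singular potentials

{\it MSC:} 34L40, 34L10, 47E05.\vspace{5mm}

{\em CONTENT}

\begin{enumerate}
\item[1.] Introduction
\item[2.] Technical preliminaries; classes of potentials
\item[3.] Estimates of the fundamental matrix for smooth potentials
\item[4.] The operator $L_{bc}$ and its resolvent
\item[5.] Localization of spectra
\item[6.] Riesz basis property in the case of regular boundary conditions
\item[7.] Bari--Markus type property of Dirac operators
\item[8.] Miscellaneous; sharpness of the assumptions
\end{enumerate}

\section{Introduction}

The root functions of a scalar ordinary differential operator form a Riesz
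basis if the boundary conditions ($bc$) are strictly regular (V.~P. Mikhailov
\cite{Mi}, G.~M. Keselman \cite{Ke}). If $bc$ are only regular, they do so
after a suitable grouping (A.~A. Shkalikov \cite{Sh79}). We study the same
question for systems
\begin{equation}\label{i1}
Ly=iBy'+vy,\qquad U_0\,y(0)+U_1\,y(\pi)=0,
\end{equation}
in $L^2([0,\pi],\mathbb C^d)$. Here $U_0,U_1$ and $B$ are constant
$d\times d$ matrices, and $B$ is real, diagonal and invertible. The main
example is the Dirac operator,
\begin{equation}\label{i2}
B=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
v=\begin{pmatrix}0&P\\Q&0\end{pmatrix}.
\end{equation}

P. Djakov and B. Mityagin \cite{DM10,DM12} treated (\ref{i2}) with
$P,Q\in L^2$. For every regular $bc$ they proved the Bari--Markus property
$\sum\|P_n-P_n^0\|^2<\infty$ and deduced that the root projections form a
Riesz basis of projections. The Riesz basis property was extended to
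$P,Q\in L^1$ by A.~M. Savchuk and A.~A. Shkalikov \cite{SS} and, for strictly
regular $bc$, independently by A.~A. Lunyov and M.~M. Malamud \cite{LM16};
see also \cite{SaSa}. For $d\times d$ systems with $L^1$ potentials it was
announced in \cite{Sh21} and proved in \cite{LM21}. These two papers also allow
a variable $B$, which we do not consider.

Recently B. Mityagin and P. Siegl \cite{MS} went beyond $L^1$. They obtained a
Riesz basis for (\ref{i2}) with Dirichlet $bc$ when the Fourier coefficients of
$v$ are $O(|k|^{-a})$ for some $a>0$. They also suggested that coefficients in
$\ell^q$, $q<\infty$, should suffice. Their class contains distributions that
are not measures, but it does not contain $L^1$.

We prove the Riesz basis property for all regular $bc$, all $d$, and a class
$\mathcal P$ of potentials that contains both $L^1$ and the class of
\cite{MS} (Theorem~\ref{main}). It also contains
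\begin{itemize}
\item all finite complex measures, subject to an algebraic condition on the
atoms; no decay of Fourier coefficients is required;
\item all distributions with coefficients in $\ell^q$, $q<\infty$, which
confirms the suggestion of \cite{MS};
\item all distributions with coefficients $O((\log|k|)^{-s})$, $s>1$;
\item sums of such potentials.
\end{itemize}
Theorem~\ref{dirac} gives the one- and two-dimensional projections of
\cite{DM12} and extends the Bari--Markus estimate to every exponent
$q\in(1,\infty)$. For the smaller classes $L^{q'}$, $q\ge2$, related estimates
of eigenvalues and eigenfunctions are in \cite{SS,LM20}. Theorem~\ref{sharp}
shows that logarithmic decay with $s<1$ is not enough.

As in \cite{Sh79,SS,LM16}, the basis property is derived from Bessel type
inequalities for solutions of the differential equation. Their proof, in
Section~3, is the main step. It combines a Schur test for the whole perturbation
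series with Young's integration and the variation norm Carleson theorem of
R. Oberlin, A. Seeger, T. Tao, C. Thiele and J. Wright \cite{OSTTW}. The use of
$p$-variation, $p<2$, to control such systems appears in an appendix of
\cite{OSTTW} on the nonlinear Fourier transform, and the Carleson--Hunt theorem
was applied to Dirac eigenfunctions in \cite{LM20}. Section~2 collects the tools
and defines $\mathcal P$. In Section~4 the operator is defined by the usual
passage to a canonical system (compare \cite{DL}), and in Section~5 its spectrum
is localized by an exponential dichotomy argument. Sections 6--8 contain the
three theorems.

\section{Technical preliminaries; classes of potentials}

Functions and distributions may be vector or matrix valued, and $|\cdot|$ is
the Euclidean or operator norm. We write
$\hat u(\xi)=\int u(x)e^{-i\xi x}dx$, and $q'$ is the exponent conjugate to
$q$.\vspace{2mm}

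1. {\em Riesz bases of projections.}
A family of finite rank projections with $E_iE_j=0$, $i\ne j$, is a
{\em Riesz basis of projections} if it is similar to a complete family of
orthogonal projections. This is the case if the ranges of $E_j$ span a dense
subspace and
\begin{equation}\label{crit}
\sum_j|\langle E_jf,g\rangle|\le C\|f\|\,\|g\|\qquad\text{for all } f,g
\end{equation}
(see \cite[Chapter VI]{GK}). Indeed, all finite sums $\sum\pm E_j$ are then
bounded by $C$, so $f=\sum E_jf$ unconditionally. Averaging over the signs shows
that $(\sum\|E_jf\|^2)^{1/2}$ is an equivalent Hilbert norm.\vspace{2mm}

2. {\em Functions of bounded $p$-variation.}
For an interval $J$ let $\var_p(g;J)$ be the supremum of
$(\sum|g(t_l)-g(t_{l-1})|^p)^{1/p}$ over $t_0<t_1<\dots$ in $J$, and let
$\|g\|_{V^p}=\sup_J|g|+\var_p(g;J)$. We use two known results.

{\em Young's inequality} \cite{Y}. If $p,r\ge1$, $1/p+1/r>1$, and $g,X$ are
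absolutely continuous on $J$, then
\begin{equation}\label{young}
\Big|\int_J g\,X'dx\Big|\le C_{p,r}\|g\|_{V^p}\var_r(X;J).
\end{equation}

{\em The variation norm Carleson theorem} \cite[Theorem 1.2]{OSTTW}. For
compactly supported $f\in L^2(\R)$ let $\mathcal C_rf(\eta)$ be the
$r$-variation on $\R$ of $x\mapsto\int_{-\infty}^xe^{i\eta t}f(t)\,dt$. Then
\begin{equation}\label{carl}
\|\mathcal C_rf\|_{L^q(\R)}\le C_{q,r}\|\hat f\|_{L^q(\R)},
\qquad r>2,\quad r'<q<\infty .
\end{equation}

The next lemma is standard.

\begin{Lemma}\label{lin}
Let $1\le p<2$, $J=[s,t]$, $X\in C^1(J)$ and $\var_p(X;J)\le M$. Let $Z'=X'Z$,
$Z(s)=I$. Then
$$\|Z^{\pm1}\|_{V^p}\le C,\qquad
\sup_J|Z-I|\le C\var_r(X;J)\quad\text{if } 1/p+1/r>1 .$$
If $\tilde X,\tilde Z$ is another such pair, then
$\sup_J|Z-\tilde Z|\le C\var_p(X-\tilde X;J)$. The constants depend only on
$d,p,r,M$.
\end{Lemma}

\begin{proof}
By (\ref{young}) and the superadditivity of $\var_p^p$, on each subinterval
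$\var_pZ\le C\|Z\|_{V^p}\var_pX$. So if $\var_pX$ is at most a small constant
$c$ on $[s_1,t_1]$, then $\|Z\|_{V^p}\le2|Z(s_1)|$ there. The interval $J$ is a
union of at most $1+(M/c)^p$ such subintervals. The same argument applies to
$(Z^{-1})'=-Z^{-1}X'$. The other claims follow from (\ref{young}) and the
identities $Z-I=\int_s^xX'Z$ and
$Z-\tilde Z=\tilde Z\int_s^x\tilde Z^{-1}(X'-\tilde X')Z$.
\end{proof}

3. {\em Entire functions.}
Let $H$ be an entire function with values in a Banach space, of exponential
type at most $\tau$ and bounded on $\R$. Then
$\|H(\lambda)\|\le e^{\tau|\im\lambda|}\sup_\R\|H\|$ by the
Phragm\'en--Lindel\"of theorem. Also
$H(\lambda)=\int_\R H(\mu)\psi(\lambda-\mu)\,d\mu$ if $\hat\psi\in C_c^\infty$
equals $1$ near $[-\tau,\tau]$. Hence, for any $h>0$,
\begin{equation}\label{repr}
\sup_{|\re\lambda-n|\le h,\ |\im\lambda|\le h}\|H(\lambda)\|
\le C_{\tau,h}\int_\R\frac{\|H(\mu)\|\,d\mu}{1+(\mu-n)^2}.
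\end{equation}
In particular, if $\|H\|\in L^q(\R)$, then the left sides form a sequence in
$\ell^q(\Z)$ of norm at most $C\|H\|_{L^q}$ (the Plancherel--P\'olya
inequality).\vspace{2mm}

4. {\em Potentials.}
For compactly supported distributions $u,w$ on $\R$ we set
$$\alpha_u(R)=\sup_{\mu\in\R}\int_\R\frac{|\hat u(\xi)|\,d\xi}{R+|\xi-\mu|},
\qquad
\nu_w(\delta)=\sup_{\mu\in\R}\,\sup_{|J|\le\delta}\var_p(W_\mu;J).$$
Here $W_\mu$ is the primitive of $e^{i\mu x}w$ that vanishes near $-\infty$; it
is assumed to be continuous.

\begin{Definition}\label{class}
We write $u\in\mathcal A$ if $\alpha_u(R)\to0$ as $R\to\infty$. We write
$w\in\mathcal V$ if, for some $p\in[1,2)$, $\nu_w(\infty)<\infty$ and
$\nu_w(\delta)\to0$ as $\delta\to0$. The class $\mathcal P$ consists of the
restrictions to $(0,\pi)$ of the $d\times d$ matrix distributions
\begin{equation}\label{dec}
v=u+w+m,\qquad u\in\mathcal A,\quad w\in\mathcal V,\quad
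m=\sum_kA_k\delta_{x_k},
\end{equation}
where the points $x_k\in(0,\pi)$ are distinct and $\sum|A_k|<\infty$.
\end{Definition}

Both $u$ and $w$ have continuous primitives, so the {\em atoms}
$A_k\delta_{x_k}$ are determined by $v$. For $p<\tilde p$ we have
\begin{equation}\label{interp}
\var_{\tilde p}(g;J)^{\tilde p}\le
\sup_{s,t\in J}|g(t)-g(s)|^{\tilde p-p}\,\var_p(g;J)^p .
\end{equation}
Therefore $w\in\mathcal V$ as soon as the $W_\mu$ are equicontinuous and have
uniformly bounded $p$-variation for some $p<2$.

\begin{Lemma}\label{ex}
(a) Every finite matrix measure on $(0,\pi)$ belongs to $\mathcal P$.

(b) A series $v=\sum_{k\in2\Z}v_ke^{ikx}$ coincides on $(0,\pi)$ with some
$u\in\mathcal A$ if
$$\sup_{n\in2\Z}\sum_k\frac{|v_k|}{R+|k-n|}\to0\quad\text{as }R\to\infty .$$
This holds if $|v_k|\le\omega(|k|)$, where $\omega$ is nonincreasing and
$\sum_{k\ge1}\omega(k)/k<\infty$.

(c) If $(v_k)\in\ell^q$, $1<q<\infty$, then $v$ coincides on $(0,\pi)$ with some
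$w\in\mathcal V$ such that $\hat w\in L^q$. If $q\le2$, one may take $p=1$.
\end{Lemma}

\begin{proof}
(a) The nonatomic part belongs to $\mathcal V$ with $p=1$.

(b) Let $u=\chi v$, where $\chi\in C_c^\infty$ equals $1$ near $[0,\pi]$. Then
$\hat u(\xi)=\sum v_k\hat\chi(\xi-k)$, and the first claim follows from
$$\frac1{R+|\xi-\mu|}\le\frac{1+|\xi-k|}{R+|k-\mu|},\qquad R\ge1 .$$
Separating the terms with $|k-n|\ge|k|$ from the others, we get
$\sum_k\omega(|k|)/(R+|k-n|)\le2\sum_k\omega(|k|)/(R+|k|)$, which tends to $0$.

(c) Let $w=\chi v$; then $\hat w\in L^q$. If $q\le2$, then $w\in L^2$ and (a)
applies. Let $q>2$ and $1/2<1/p<1/2+1/q$. Write $e^{i\mu x}w=\sum_{j\ge0}w_j$,
where $\hat w_0$ is supported in $|\xi|\le1$ and $\hat w_j$ in
$2^{j-1}\le|\xi|\le2^j$. Uniformly in $\mu$, the function $w_0$ is bounded and
$\|w_j\|_2\le C2^{j(1/2-1/q)}$. For $j\ge1$, $w_j$ has a primitive $X_j$ with
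$\|X_j\|_2\le C2^{-j}\|w_j\|_2$.

For real $a,b$ we have $|a-b|^p\le2^{p-1}\big|a|a|^{p-1}-b|b|^{p-1}\big|$.
Applying this to the real and imaginary parts of the entries, we obtain
$$\var_p(X_j;J)^p\le C\int_J|X_j|^{p-1}|w_j|\,dx
\le C|J|^{1-p/2}\|X_j\|_2^{p-1}\|w_j\|_2 .$$
Thus $\var_p(X_j;J)\le C|J|^{1/p-1/2}\,2^{j(1/p-1/2-1/q)}$, which is summable in
$j$. Since $W_\mu$ is constant on either side of the support of $\chi$, we get
$w\in\mathcal V$.
\end{proof}

For instance, $\mathcal P$ contains the Cantor measure and the lacunary series
$\sum_{j\ge1} e^{i2^jx}$. In neither case do the Fourier coefficients tend to
zero.

\section{Estimates of the fundamental matrix for smooth potentials}

In this section $u,w\in C_c^\infty(\R)$ and $v=u+w$. With
$\Lambda=-B^{-1}=\diag(\beta_1,\dots,\beta_d)$, the equation $Ly=\lambda y$
reads
\begin{equation}\label{ode}
y'=i\Lambda(\lambda-v)y .
\end{equation}
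Let $T(x,s,\lambda)$ be its matrix solution with $T(s,s,\lambda)=I$, and let
$T_u$ be the same solution for the potential $u$. We set
$Y(x,\lambda)=T(x,0,\lambda)$ and $\Phi(x)=Y(x,0)$.\vspace{2mm}

1. {\em The part $u$.} We need an estimate of chains in which all denominators
involve the first variable.

\begin{Lemma}\label{chain}
Suppose $m_l(t,t')\ge0$ and
$\int_\R m_l(t,t')(R+|t-\tau|)^{-1}dt\le\eps$ for all $t',\tau\in\R$ and
$l=1,\dots,n$. Then, for every $t_n\in\R$,
$$\int_{\R^n}\prod_{l=1}^n\frac{m_l(t_{l-1},t_l)}{R+|t_l-t_0|}\,
dt_0\cdots dt_{n-1}\le(4\eps)^n .$$
\end{Lemma}

\begin{proof}
Given $t_0,\dots,t_n$, define indices $0=c_0<c_1<\dots<c_J=n$ as follows:
$c_{j+1}$ is the first index $l>c_j$ at which $|t_l-t_0|$ attains its minimum
over $l>c_j$. For $c_j\le l<c_{j+1}$ put $l^*=c_{j+1}$.

If $c_j<l<c_{j+1}$, then $|t_{l^*}-t_0|\le|t_l-t_0|$, so
$|t_l-t_{l^*}|\le2|t_l-t_0|$. If $l=c_j$, then $|t_l-t_0|\le|t_{l^*}-t_0|$, so
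$|t_l-t_{l^*}|\le2|t_{c_{j+1}}-t_0|$. Each of the indices $1,\dots,n$ occurs
exactly once on the right sides of these bounds. Hence
$$\prod_{l=1}^n\frac1{R+|t_l-t_0|}\le
2^n\prod_{l=0}^{n-1}\frac1{R+|t_l-t_{l^*}|}.$$

There are $2^{n-1}$ possible maps $l\mapsto l^*$, and always $l^*>l$. For a
fixed map we integrate over $t_0,t_1,\dots,t_{n-1}$ in this order. When $t_l$ is
reached, it occurs only in the factor
$m_{l+1}(t_l,t_{l+1})/(R+|t_l-t_{l^*}|)$, whose integral is at most $\eps$.
\end{proof}

\begin{Lemma}\label{wiener}
There are $\eps_0,C>0$, depending only on $B$, with the following property.
If $\alpha_u(R)\le\eps_0$, then for real $\lambda$ and $s\le x\le s+1/R$
\begin{gather}
|T_u(x,s,\lambda)-e^{i\lambda\Lambda(x-s)}|\le C\alpha_u(R),\label{w1}\\
T_u(x,s,\lambda)^{\pm1}=\int_\R a_\pm(\eta,\lambda)e^{i\eta x}d\eta,\label{w2}
\end{gather}
where $a_\pm$ do not depend on $x$ and
\begin{equation}\label{schur}
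\sup_\lambda\int_\R|a_\pm(\eta,\lambda)|\,d\eta\le C,\qquad
\sup_\eta\int_\R|a_\pm(\eta,\lambda)|\,d\lambda\le C .
\end{equation}
\end{Lemma}

\begin{proof}
By translation we may take $s=0$. Write $\alpha=\alpha_u(R)$. Fix a Schwartz
function $\sigma$ with $\sigma(x)=e^{-x}$ for $x\ge0$. The function
$y^0(x)=\sigma(Rx)e^{i\lambda\Lambda x}$ is annihilated by
$d/dx+R-i\lambda\Lambda$ for $x\ge0$, and
$$y^0(x)=\int a^0(\eta,\lambda)e^{i\eta x}d\eta,\qquad
a^0=\diag\big(g(\eta-\lambda\beta_k)\big),$$
where $\|g\|_{L^1}$ does not depend on $R$. Consider the operator
$$(\mathcal Ka)(\eta)=\frac{-i}{2\pi}(R+i\eta-i\lambda\Lambda)^{-1}\Lambda
\int\hat u(\eta-\eta')a(\eta')\,d\eta'$$
on matrix valued $L^1(\R)$. Since
\begin{equation}\label{sym}
|(R+i\eta-i\lambda\Lambda)^{-1}|\le\sum_k\frac{\sqrt2}{R+|\eta-\lambda\beta_k|},
\end{equation}
its norm is at most $C\alpha$. We take $\eps_0$ so that this is at most $1/2$.
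Then $a=\sum_{n\ge0}\mathcal K^na^0$ solves $a=a^0+\mathcal Ka$, and
$\|a-a^0\|_{L^1}\le C\alpha$.

The function $y(x)=\int a(\eta,\lambda)e^{i\eta x}d\eta$ satisfies
$$(d/dx+R-i\lambda\Lambda)(y-y^0)=-i\Lambda uy .$$
So $e^{Rx}y(x)$ solves (\ref{ode}) with potential $u$ for $x\ge0$, and it
differs from $e^{i\lambda\Lambda x}$ by at most $C\alpha$ on $[0,1/R]$. For
small $\eps_0$ we have $|y(0)^{-1}|\le2$ and
\begin{equation}\label{w3}
T_u(x,0,\lambda)=e^{Rx}y(x)\,y(0)^{-1},\qquad x\ge0 .
\end{equation}
This proves (\ref{w1}).

Next we integrate in $\lambda$. By (\ref{sym}), for $n\ge1$ the quantity
$|\mathcal K^na^0(\eta_n,\lambda)|$ does not exceed
$$C^n\sum_{k_0,\dots,k_n=1}^d\int|g(\eta_0-\lambda\beta_{k_0})|
\prod_{l=1}^n\frac{|\hat u(\eta_l-\eta_{l-1})|}{R+|\eta_l-\lambda\beta_{k_l}|}
\,d\eta_0\cdots d\eta_{n-1}.$$
Substitute $\lambda=t_0$, $\eta_0=\beta_{k_0}t_0+\xi$, and
$\eta_l=\beta_{k_l}t_l$ for $l\ge1$. The denominators become comparable to
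$R+|t_l-t_0|$. For fixed $\xi$, Lemma~\ref{chain} applies with $\eps=C\alpha$ to
$$m_1(t,t')=|\hat u(\beta_{k_1}t'-\beta_{k_0}t-\xi)|,\qquad
m_l(t,t')=|\hat u(\beta_{k_l}t'-\beta_{k_{l-1}}t)|,\quad l\ge2 .$$
Integrating the result against $|g(\xi)|\,d\xi$, we get
$$\sup_\eta\int|\mathcal K^na^0(\eta,\lambda)|\,d\lambda\le C(C\alpha)^n .$$
For $n=0$ this is obvious. So, if $\eps_0$ is small, $a$ satisfies both bounds
in (\ref{schur}).

On $[0,1/R]$ we may replace $e^{Rx}$ in (\ref{w3}) by $\sigma_1(Rx)$ with a
fixed $\sigma_1\in C_c^\infty$. This convolves $a$ in $\eta$ with a function
whose $L^1$ norm does not depend on $R$, so (\ref{schur}) is preserved. We
obtain $a_+$. Finally, the transpose of $T_u^{-1}$ solves (\ref{ode}) with
$-\Lambda$ and $\Lambda^{-1}u^{\top}\Lambda$ in place of $\Lambda$ and $u$. This
gives $a_-$.
\end{proof}

2. {\em The full potential.}

\begin{Proposition}\label{apriori}
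Let $p<2$, $\alpha_u(R)\le\eps_0$ and $\nu_w(\infty)\le M$. Then, with
$C=C(B,p,R,M)$,
\begin{equation}\label{bd}
|Y(x,\lambda)^{\pm1}|\le C,\qquad x\in[0,\pi],\ \lambda\in\R,
\end{equation}
and for every $f\in L^2([0,\pi],\mathbb C^d)$
\begin{equation}\label{bessel}
\int_\R\Big(\Big|\int_0^\pi f^*Y\,dx\Big|^2+
\Big|\int_0^\pi Y^{-1}f\,dx\Big|^2\Big)d\lambda\le C\|f\|^2 .
\end{equation}
If $J=[s,t]$, $|J|\le1/R$ and $\lambda\in\mathbb C$, then
\begin{equation}\label{loc0}
|T(t,s,\lambda)-e^{i\lambda\Lambda|J|}|\le
Ce^{|\Lambda||J||\im\lambda|}
\Big(\alpha_u(1/|J|)+\sup_\mu\var_p(W_\mu;J)\Big).
\end{equation}
\end{Proposition}

\begin{proof}
Let $\lambda$ be real and $J=[s,t]$, $|J|\le1/R$. We apply Lemma~\ref{wiener}
with $1/|J|$ in place of $R$, and write $T=T_uZ$ on $J$. Then $Z'=X'Z$ with
$X'=-iT_u^{-1}\Lambda wT_u$. By (\ref{w2}),
\begin{equation}\label{X}
X(x)=-i\iint a_-(\eta,\lambda)\,\Lambda
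\big[W_{\eta+\eta'}(x)-W_{\eta+\eta'}(s)\big]a_+(\eta',\lambda)\,d\eta\,d\eta'.
\end{equation}
So (\ref{schur}) gives $\var_p(X;J)\le C\sup_\mu\var_p(W_\mu;J)\le CM$.

By Lemma~\ref{lin}, $\|Z^{\pm1}\|_{V^p}\le C$ and $|Z-I|\le C\var_p(X;J)$.
Together with (\ref{w1}) this proves (\ref{loc0}) for real $\lambda$. The
function $T(t,s,\cdot)$ has exponential type at most $|\Lambda||J|$, so the
Phragm\'en--Lindel\"of theorem gives (\ref{loc0}) in general. We also get
$|T^{\pm1}|\le C$ on $J$. Cutting $[0,\pi]$ into intervals of length at most
$1/R$, we obtain (\ref{bd}).

In view of (\ref{bd}), it is enough to prove (\ref{bessel}) for $f$ supported
in one such interval $J$ and with $T(x,s,\lambda)$ in place of $Y$. Choose
$r\in(2,p')$ and put $\Gamma(x)=\int_s^xf^*T_u$. By (\ref{young}) and
(\ref{w2}),
$$\Big|\int_Jf^*T\,dx\Big|=\Big|\int_J\Gamma'Z\,dx\Big|\le C\var_r(\Gamma;J)
\le C\int_\R\mathcal C_r\bar f(\eta)\,|a_+(\eta,\lambda)|\,d\eta .$$
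By (\ref{schur}) and Schur's test, the kernel $|a_+|$ defines a bounded operator
on $L^2(\R)$. By (\ref{carl}) with $q=2$,
$\|\mathcal C_r\bar f\|_{L^2}\le C\|f\|$. This bounds the first term in
(\ref{bessel}). The second is treated in the same way, using
$T^{-1}=Z^{-1}T_u^{-1}$ and $a_-$.
\end{proof}

3. {\em Weak continuity.} We call a sequence of smooth pairs $(u_n,w_n)$
{\em tight} if the supports lie in one compact set and, for some $p<2$, we have
$\alpha_{u_n}\le\alpha$ and $\nu_{w_n}\le\nu$, where $\alpha(R)\to0$ as
$R\to\infty$, $\nu(\delta)\to0$ as $\delta\to0$, and $\nu(\infty)<\infty$.
A tight sequence is bounded in the space of distributions, so it has a
convergent subsequence.

\begin{Lemma}\label{weak}
If a tight sequence converges to $(u,w)$ in the sense of distributions, then
$u\in\mathcal A$, $w\in\mathcal V$, and the matrices $\Phi_n$ converge uniformly
on $[0,\pi]$. The limit depends only on $(u,w)$.
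\end{Lemma}

\begin{proof}
We have $\hat u_n\to\hat u$ locally uniformly. By the Arzel\`a--Ascoli theorem,
$W_{n,\mu}\to W_\mu$ uniformly for each $\mu$. Hence $\alpha_u\le\alpha$ and
$\nu_w\le\nu$.

Fix $R$ so large that $\alpha(R)\le\eps_0$. For every $\mu$,
$$\int\frac{|\hat u_n-\hat u|(\xi)}{R+|\xi-\mu|}\,d\xi\to0,$$
because the part over $|\xi-\mu|>\rho$ is at most $4\alpha(\rho)$. By dominated
convergence, the operators $\mathcal K$ of Lemma~\ref{wiener} (at $\lambda=0$)
converge strongly on $L^1$. Their norms are at most $1/2$, so the functions
$a_\pm(\cdot,0)$ converge in $L^1$.

Therefore, on an interval of length $1/R$, the matrices $T_{u_n}$ and the
functions (\ref{X}) converge uniformly. By (\ref{interp}), the latter form a
Cauchy sequence in $\tilde p$-variation for $p<\tilde p<2$. Lemma~\ref{lin}
shows that the matrices $Z$ converge uniformly, and so do $\Phi_n$. The last
claim follows by interlacing two sequences.
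\end{proof}

\section{The operator $L_{bc}$ and its resolvent}

1. Let $v$ be as in (\ref{dec}). Fix $\varphi\in C_c^\infty(-1,1)$ with
$\varphi\ge0$ and $\int\varphi=1$, and let
$\varphi_\eps(x)=\eps^{-1}\varphi(x/\eps)$. A superscript $\eps$ on a potential
denotes convolution with $\varphi_\eps$, and $Y^\eps,\Phi^\eps$ correspond to
$v^\eps$.

Clearly $\alpha_{u^\eps}\le\alpha_u$. The primitive of $e^{i\mu x}w^\eps$ is
$\int\varphi_\eps(t)e^{i\mu t}W_\mu(x-t)\,dt$, so $\nu_{w^\eps}\le\nu_w$. The
primitive of $e^{i\mu x}m^\eps$ has $p$-variation on $J$ at most
$\int_J|m^\eps|$. Hence Proposition~\ref{apriori} applies to the pairs
$(u^\eps,w^\eps+m^\eps)$ with constants independent of $\eps$. We set
$$G_{x_k}=\exp(-i\Lambda A_k),\qquad G_x=I\ \text{ if $x$ carries no atom}.$$

\begin{Lemma}\label{limit}
The limit $\Phi(x)=\lim_{\eps\to0}\Phi^\eps(x)$ exists at every $x\in[0,\pi]$
that carries no atom, and the convergence is uniform if $m=0$. The matrices
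$\Phi^{\pm1}$ are bounded and have one-sided limits. They are continuous off
the atoms, and $\Phi(x+0)=G_x\Phi(x-0)$. Moreover, $\Phi$ depends only on the
restriction of $v$ to $(0,\pi)$.
\end{Lemma}

\begin{proof}
If $m=0$, the convergence follows from Lemma~\ref{weak}.

Let $m$ have finitely many atoms. On $[x_k-\eps,x_k+\eps]$ write the solution
for $\lambda=0$, normalized at the left end, as $T_cZ$, where $T_c$ corresponds
to $u^\eps+w^\eps$. By the case $m=0$, $T_c\to I$ uniformly. So the coefficient
of the equation for $Z$ differs from $-i\Lambda A_k\varphi_\eps(x-x_k)$ by
$o(1)$ in $L^1$, and $Z(x_k+\eps)\to G_{x_k}$. Between these small intervals
$m^\eps=0$, and the case $m=0$ applies again.

In general, removing atoms of total mass $\delta$ changes $\Phi^\eps$ by
$O(\delta)$, uniformly in $\eps$ and $x$. This follows from (\ref{bd}) and the
variation of constants formula. So all claims but the last carry over from
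finite sums of atoms.

If $0<s<t<\pi$ and $\eps$ is small, then $\Phi^\eps(t)\Phi^\eps(s)^{-1}$ depends
only on $v|_{(0,\pi)}$. Since $\Phi$ is continuous at $0$ and $\pi$ and
$\Phi(0)=I$, the last claim follows.
\end{proof}

We define $L=L_{bc}(v)$ by
\begin{equation}\label{def}
\begin{gathered}
\operatorname{Dom}L=\{y=\Phi z:\ z\in H^1([0,\pi],\mathbb C^d),\
U_0y(0)+U_1y(\pi)=0\},\\
Ly=iB\Phi z'.
\end{gathered}
\end{equation}
The domain is dense. For $v\in L^1$ we have $\Phi'=-i\Lambda v\Phi$, so
(\ref{def}) is the usual operator (\ref{i1}).\vspace{2mm}

2. The fundamental matrix of $Ly=\lambda y$ is $Y=\Phi\Psi$, where
$$\Psi'=i\lambda\Phi^{-1}\Lambda\Phi\,\Psi,\qquad\Psi(0,\lambda)=I .$$
Thus $Y^{\pm1}$ are entire functions of exponential type in $\lambda$. For each
$\lambda$, $(Y^\eps)^{\pm1}\to Y^{\pm1}$ boundedly off the atoms, and uniformly
if $m=0$. By Fatou's lemma, {\em the estimates (\ref{bd}) and (\ref{bessel})
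hold for every $v\in\mathcal P$}. In particular, $Y^{\pm1}$ are bounded in every
horizontal strip.

Put $T(t,s,\lambda)=Y(t,\lambda)Y(s,\lambda)^{-1}$. We pass to the limit in
(\ref{loc0}), first at points without atoms and then taking one-sided limits.
For $0<\ell=t-s\le1/R$ this gives
\begin{multline}\label{loc}
|T(t-0,s+0,\lambda)-e^{i\lambda\Lambda\ell}|\\
\le Ce^{|\Lambda|\ell|\im\lambda|}
\Big(\alpha_u(1/\ell)+\nu_w(\ell)+\sum_{s<x_k<t}|A_k|\Big).
\end{multline}

The eigenvalues of $L$ are the zeros of
$\Delta(\lambda)=\det(U_0+U_1Y(\pi,\lambda))$. If $\Delta(\lambda)\neq0$,
variation of constants shows that $R_{bc}(\lambda)=(\lambda-L)^{-1}$ exists and
\begin{equation}\label{res}
R_{bc}(\lambda)f=Y(x,\lambda)M(\lambda)\int_0^\pi Y^{-1}\Lambda f\,dt
-iY(x,\lambda)\int_0^xY^{-1}\Lambda f\,dt,
\end{equation}
where $M(\lambda)=i(U_0+U_1Y(\pi,\lambda))^{-1}U_1Y(\pi,\lambda)$. This operator
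is compact. The second term is entire in $\lambda$. The first has finite rank,
and its trace is $\Delta'/\Delta$, because
$$\partial_\lambda Y(\pi,\lambda)=iY(\pi,\lambda)\int_0^\pi Y^{-1}\Lambda Y\,dt .$$
So the algebraic multiplicity of an eigenvalue equals its order as a zero of
$\Delta$.

By (\ref{res}), $L_{bc}(v^\eps)\to L_{bc}(v)$ in the norm resolvent sense,
provided $\Delta\not\equiv0$. The form sum of \cite{MS} is the same limit, since
the Hilbert--Schmidt bound used there to define it is continuous in the $\ell^q$
norm of the Fourier coefficients. So the two definitions agree.\vspace{2mm}

3. Let $\Pi_+$ and $\Pi_-$ be the coordinate projections in $\mathbb C^d$ that
correspond to $\beta_k>0$ and $\beta_k<0$.

\begin{Definition}\label{reg}
The boundary conditions are {\bf regular} if
$$\det(U_0\Pi_++U_1\Pi_-)\ne0,\qquad\det(U_0\Pi_-+U_1\Pi_+)\ne0 .$$
An atom at $x$ is {\bf regular} if both blocks $\Pi_\pm G_x\Pi_\pm$ are
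invertible on the ranges of $\Pi_\pm$.
\end{Definition}

The first notion is the classical one; for (\ref{i2}) it is the one used in
\cite{DM12}. In that case $(-i\Lambda A_k)^2=P\{x_k\}Q\{x_k\}I$, where
$P\{x_k\}$ and $Q\{x_k\}$ are the masses at $x_k$. Both diagonal entries of
$G_{x_k}$ then equal $\cosh\sqrt{P\{x_k\}Q\{x_k\}}$. So the atom is regular if
and only if
\begin{equation}\label{atom}
P\{x_k\}\,Q\{x_k\}\ne-\pi^2(n+1/2)^2\quad\text{for all } n\in\Z .
\end{equation}

\section{Localization of spectra}

\begin{Theorem}\label{strip}
Let $v\in\mathcal P$, and let $bc$ and all atoms of $v$ be regular. Then there
are $h,C>0$ such that for $|\im\lambda|\ge h$ we have $\Delta(\lambda)\ne0$ and
$$\|R_{bc}(\lambda)\|\le C/|\im\lambda|,\qquad
|(U_0+U_1Y(\pi,\lambda))^{-1}|\le C .$$
\end{Theorem}

\begin{proof}
Let $\kappa=\im\lambda>0$; for $\kappa<0$ interchange $\Pi_+$ and $\Pi_-$.
Suppose $y=\Phi z$, $z\in H^1$, satisfies
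$$\lambda y-iB\Phi z'=f,\qquad U_0y(0)+U_1y(\pi)=c .$$
Let $K\ge1$ and $\delta\in(0,1)$ be parameters to be chosen. Take a finite set
of atoms such that the remaining ones have total mass less than $\delta$. For
all large $\kappa$ there is a partition $0=t_0<\dots<t_N=\pi$ that contains
this set and whose intervals $J_n=(t_{n-1},t_n)$ satisfy
$K\le\kappa|J_n|\le2K$. For large $\kappa$ we also have
$\alpha_u(1/|J_n|)+\nu_w(|J_n|)<\delta$.

Put $\xi_n=y(t_{n-1}+0)$ and $\eta_n=y(t_n-0)$. By (\ref{loc}) and variation of
constants,
\begin{gather}
\eta_n=e^{i\lambda\Lambda|J_n|}\xi_n+\rho_n,\qquad
|\rho_n|\le C_K\big(\delta|\xi_n|+\kappa^{-1/2}\|f\|_{L^2(J_n)}\big),
\label{s1}\\
\|y\|_{L^2(J_n)}\le
C_K\big(\kappa^{-1/2}|\xi_n|+\kappa^{-1}\|f\|_{L^2(J_n)}\big),\label{s2}
\end{gather}
where $C_K$ does not depend on $\delta$ or $\lambda$. With
$\theta=\exp(-K\min|\beta_k|)$, (\ref{s1}) gives
\begin{equation}\label{s3}
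|\Pi_+\eta_n|\le\theta|\xi_n|+|\rho_n|,\qquad
|\Pi_-\xi_n|\le\theta|\eta_n|+|\rho_n| .
\end{equation}

At an inner point, $\xi_{n+1}=G_{t_n}\eta_n$. Since $\Pi_-G_{t_n}\Pi_-$ is
invertible, this determines $\Pi_-\eta_n$ from $\Pi_+\eta_n$ and
$\Pi_-\xi_{n+1}$. Thus
$$|\eta_n|+|\xi_{n+1}|\le C_1(|\Pi_+\eta_n|+|\Pi_-\xi_{n+1}|).$$
One constant $C_1$ serves for all points of $(0,\pi)$, because $\sum|A_k|<\infty$.
The boundary conditions can be written as
$$(U_0\Pi_++U_1\Pi_-)(\Pi_+\xi_1+\Pi_-\eta_N)=c-U_0\Pi_-\xi_1-U_1\Pi_+\eta_N,$$
so their regularity gives
$|\xi_1|+|\eta_N|\le C_1(|c|+|\Pi_-\xi_1|+|\Pi_+\eta_N|)$.

Let $S^2=\sum_n(|\xi_n|^2+|\eta_n|^2)$. The last two inequalities, together with
(\ref{s1}) and (\ref{s3}), yield
$$S\le C_2\big(|c|+\theta S+C_K\delta S+C_K\kappa^{-1/2}\|f\|\big),$$
where $C_2$ does not depend on $K,\delta,\lambda$. Choose $K$ so that
$C_2\theta\le1/4$, and then $\delta$ so that $C_2C_K\delta\le1/4$. For all
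$\lambda$ with $\kappa$ large enough we get
$S\le C(|c|+\kappa^{-1/2}\|f\|)$.

If $f=0$, this means $|y(0)|\le C|(U_0+U_1Y(\pi,\lambda))y(0)|$, where $y(0)$ is
arbitrary. If $c=0$, then (\ref{s2}) gives $\|y\|\le C\kappa^{-1}\|f\|$.
\end{proof}

\begin{Corollary}\label{zeros}
Under the same assumptions:

(a) there is $n_0\ge1$ such that each strip $|\re\lambda-t|\le1$, $t\in\R$,
contains at most $n_0$ eigenvalues, counted with algebraic multiplicity;

(b) for each $\delta>0$, $M(\lambda)$ is bounded on the set where
$|\im\lambda|\le h+1$ and $\operatorname{dist}(\lambda,Sp\,L)\ge\delta$.
\end{Corollary}

\begin{proof}
The functions $\Delta(\cdot+t)$, $t\in\R$, are uniformly bounded in each
horizontal strip, so they form a normal family. By Theorem~\ref{strip},
$|\Delta(t+ih)|\ge c>0$. Hence no limit function vanishes identically. If (a)
failed, a limit function would have infinitely many zeros in a compact set, by
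Hurwitz's theorem.

If (b) failed, there would be points $\lambda_j$ of the set with
$\Delta(\lambda_j)\to0$. A subsequence of $\Delta(\cdot+\re\lambda_j)$ would
converge to a function vanishing at a limit point of $i\im\lambda_j$. By
Hurwitz's theorem, $\Delta$ would then have zeros arbitrarily close to
$\lambda_j$, a contradiction.
\end{proof}

\section{Riesz basis property in the case of regular boundary conditions}

We keep the notation of Section 5. Fix $0<\delta\le1/(2n_0)$, and let $\Omega_j$
be the connected components of the union of the open discs of radius $\delta$
centered at the eigenvalues. If a component contained more than $n_0$ centers,
then $n_0+1$ of them would lie within distance $2n_0\delta\le1$ of one center,
contrary to Corollary~\ref{zeros}(a). So each $\Omega_j$ contains at most $n_0$
centers. Their mutual distances are less than $1$, and hence their total
multiplicity is at most $n_0$. The corresponding root projections are
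$$E_j=\frac1{2\pi i}\int_{\partial\Omega_j}R_{bc}(\lambda)\,d\lambda .$$

\begin{Theorem}\label{main}
Let $v\in\mathcal P$, and let $bc$ and all atoms of $v$ be regular. Then
$L_{bc}(v)$ has compact resolvent, its spectrum lies in a horizontal strip, and
$\dim E_j\le n_0$. The system $\{E_j\}$ is a Riesz basis of projections in
$L^2([0,\pi],\mathbb C^d)$. In particular,
$$f=\sum_jE_jf\qquad\text{for all } f\in L^2([0,\pi],\mathbb C^d),$$
and the series converges unconditionally. If all but finitely many eigenvalues
are simple and the distances between distinct eigenvalues are bounded below,
there is a Riesz basis of root functions.
\end{Theorem}

\begin{proof}
The first three claims have been proved. For $f,g\in L^2$ put
$$F(\lambda)=\int_0^\pi Y^{-1}\Lambda f\,dx,\qquad
H(\lambda)=\int_0^\pi g^*Y\,dx .$$
These are entire functions of exponential type, bounded on $\R$. By
(\ref{bessel}), their $L^2(\R)$ norms are at most $C\|f\|$ and $C\|g\|$. The
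entire part of (\ref{res}) does not contribute to $E_j$, so
$$\langle E_jf,g\rangle=\frac1{2\pi i}\int_{\partial\Omega_j}
H(\lambda)M(\lambda)F(\lambda)\,d\lambda .$$
The length of $\partial\Omega_j$ is at most $2\pi n_0\delta$, and $M$ is bounded
on these curves by Corollary~\ref{zeros}(b). The sets $\Omega_j$ have bounded
diameters, and each vertical strip of width $1$ meets a bounded number of them.
Therefore the Cauchy inequality and (\ref{repr}) give
$$\sum_j|\langle E_jf,g\rangle|\le
C\Big(\sum_j\max_{\partial\Omega_j}|F|^2\Big)^{1/2}
\Big(\sum_j\max_{\partial\Omega_j}|H|^2\Big)^{1/2}\le C\|f\|\,\|g\| .$$
This is (\ref{crit}).

It remains to prove completeness. Let $g$ be orthogonal to the ranges of all
$E_j$. Then $\phi(\lambda)=\langle R_{bc}(\lambda)f,g\rangle$ is entire for each
$f$. Outside $\bigcup\Omega_j$ it is bounded, by Theorem~\ref{strip},
Corollary~\ref{zeros}(b) and (\ref{res}). By the maximum principle it is bounded
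everywhere, and so it is constant. Since $\phi(i\kappa)\to0$ as
$\kappa\to\infty$, we have $\phi=0$. Thus $g$ is orthogonal to
$\operatorname{Dom}L$, and $g=0$.

For the last claim, take $\delta$ so small that each $\Omega_j$ contains only
one point of the spectrum.
\end{proof}

The estimates are uniform in the following sense. If $m=0$, then $h$, $n_0$ and
the constant in (\ref{crit}) depend only on $B$, $bc$, $p$, $\delta$ and on
majorants $\alpha\ge\alpha_u$, $\nu\ge\nu_w$ as in the definition of tightness.
Indeed, this is true of Proposition~\ref{apriori} and Theorem~\ref{strip}. In
Corollary~\ref{zeros} one takes the normal family of the translates of $\Delta$
for all such potentials.

\section{Bari--Markus type property of Dirac operators}

Now let $L$ be the Dirac operator (\ref{i2}) with regular $bc$. A superscript
$0$ refers to $v=0$, so $Y^0=e^{i\lambda\Lambda x}$. The function
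$e^{i\pi\lambda}\Delta^0(\lambda)$ is a quadratic polynomial in
$e^{i\pi\lambda}$ with nonzero roots, and $bc$ are {\em strictly regular} if the
roots are distinct. The eigenvalues of $L^0_{bc}$ form a $2$-periodic set. They
are simple for strictly regular $bc$ and double otherwise.

Let $\lambda_n^0$, $n\in\Z$, be the distinct eigenvalues of $L^0_{bc}$, ordered
by real part. Fix $\rho>0$ so small that the discs
$D_n=\{|\lambda-\lambda_n^0|<\rho\}$ have disjoint closures. Let $P_n$ be the
root projection of $L$ for the eigenvalues in $D_n$, and let $S_N$ be the one
for the eigenvalues outside $\bigcup_{|n|>N}D_n$.

\begin{Theorem}\label{dirac}
Let $bc$ be regular. Suppose the potential (\ref{i2}) belongs to $\mathcal P$,
has no atoms, and equals $\sum_{k\in2\Z}v_ke^{ikx}$ on $(0,\pi)$, where
$v_k\to0$. Then, for large $N$:

(a) $\dim S_N=\dim S_N^0<\infty$, and for $|n|>N$ we have $\dim P_n=1$ if $bc$
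are strictly regular and $\dim P_n=2$ otherwise;

(b) $\|P_n-P_n^0\|\to0$, and $\{S_N;\ P_n,\ |n|>N\}$ is a Riesz basis of
projections. For strictly regular $bc$ there is a Riesz basis of root functions.

(c) The assumptions on $v$ hold whenever $(v_k)\in\ell^q$, $1<q<\infty$. In that
case
$$\sum_{|n|>N}\|P_n-P_n^0\|^q<\infty .$$
If $bc$ are strictly regular, the eigenvalues $\lambda_n\in D_n$ also satisfy
$\sum_{|n|>N}|\lambda_n-\lambda_n^0|^q<\infty$.
\end{Theorem}

\begin{proof}
Let $e(\lambda)=\max_x|Y(x,\lambda)-Y^0(x,\lambda)|$. We first show that
$e(\lambda)\to0$ as $\lambda\to\pm\infty$, uniformly for the potentials
$\zeta v$, $0\le\zeta\le1$.

Take real $\mu_j$ with $|\mu_j|\to\infty$, and $\zeta_j\in[0,1]$. Choose
$\eps_j\to0$ so that, for the potential $\zeta_jv$, the matrices
$Y^{\eps_j}(\cdot,\mu_j)$ and $Y(\cdot,\mu_j)$ differ by at most $1/j$. The
matrix $e^{-i\mu_j\Lambda x}Y^{\eps_j}(x,\mu_j)$ is the matrix $\Phi$ of the
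smooth potential
$$\tilde v_j=\zeta_je^{-i\mu_j\Lambda x}(u^{\eps_j}+w^{\eps_j})
e^{i\mu_j\Lambda x}.$$
Multiplying an entry by $e^{i\mu x}$ does not change its $\alpha$ and $\nu$, so
the two summands form a tight sequence. We pass to a subsequence along which
they converge to some $(\tilde u,\tilde w)$.

For $\psi\in C_c^\infty(0,\pi)$ and large $j$,
$$\Big|\int\tilde v_j\psi\,dx\Big|\le
\sum_{\pm}\sum_k|v_k|\,|\hat\psi(-k\pm2\mu_j)|,$$
and the right side tends to $0$. So $\tilde u+\tilde w=0$ on $(0,\pi)$. By
Lemmas~\ref{weak} and \ref{limit}, the matrices $\Phi$ of $\tilde v_j$ tend to
$I$ uniformly. This proves the claim. Applying (\ref{repr}) to $Y-Y^0$ as a
function with values in $C[0,\pi]$, we get $e(\lambda)\to0$ as
$|\lambda|\to\infty$ in every horizontal strip.

In such a strip, $\Delta-\Delta^0=O(e(\lambda))$, while $|\Delta^0|$ is bounded
below outside the discs $D_n$. By Theorem~\ref{strip} and Rouch\'e's theorem, for
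large $N$ each $D_n$, $|n|>N$, contains equally many zeros of $\Delta$ and
$\Delta^0$. The other zeros lie in a bounded region on whose boundary
$\Delta\neq0$. This region and $N$ may be chosen the same for all $\zeta v$.
Moreover, $\Delta$ is analytic in $(\lambda,\zeta)$, being a locally bounded
pointwise limit of entire functions. So the number of zeros in the region does
not depend on $\zeta$, which proves (a).

Let $e_n$ be the maximum of $e$ on $\overline{D_n}$. On $\partial D_n$, $|n|>N$,
the differences $Y^{\pm1}-(Y^0)^{\pm1}$ and $M-M^0$ are $O(e_n)$. Therefore
(\ref{res}) gives
\begin{equation}\label{en}
\|P_n-P_n^0\|\le Ce_n .
\end{equation}
Since $\rho$ may be taken arbitrarily small, the eigenvalues in $D_n$ approach
its center as $|n|\to\infty$. Hence, for small $\delta$, each of the projections
$S_N,P_n$ is a finite sum of the projections $E_j$. Now (b) follows from
Theorem~\ref{main}.

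To prove (c), take $w$ from Lemma~\ref{ex}(c) and choose $r$ with
$\max(2,q')<r<p'$. For real $\lambda$, the matrix
$Z=e^{-i\lambda\Lambda x}Y^\eps$ solves $Z'=X'Z$, where the entries of $X'$ are
$0$, $ie^{2i\lambda x}w_{12}^\eps$ and $-ie^{-2i\lambda x}w_{21}^\eps$. Since
$\var_pX\le C\nu_w(\infty)$, Lemma~\ref{lin} gives
$$\max_x|Y^\eps-Y^0|\le C\big(\mathcal C_rw^\eps(2\lambda)+
\mathcal C_rw^\eps(-2\lambda)\big).$$
By (\ref{carl}), the $L^q(\R)$ norm of the right side is at most
$C\|\hat w\|_{L^q}$. Fatou's lemma gives $e\in L^q(\R)$, and then
$(e_n)\in\ell^q$ by (\ref{repr}). It remains to use (\ref{en}) and, for strictly
regular $bc$, the estimate
$$|\lambda_n-\lambda_n^0|\le C|\Delta^0(\lambda_n)|
=C|\Delta^0(\lambda_n)-\Delta(\lambda_n)|\le Ce_n .$$
\end{proof}

For $q=2$ this is the Bari--Markus property of \cite{DM12}. Parts (a) and (b)
apply to $L^1$ potentials, to those of \cite{MS}, and to those with a majorant
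$\omega$ as in Lemma~\ref{ex}(b).

\section{Miscellaneous; sharpness of the assumptions}

1. {\em The condition on the atoms cannot be dropped.} Let
$P=-Q=\frac\pi2\delta_{\pi/2}$, so that (\ref{atom}) fails. Then
$$G_{\pi/2}=\begin{pmatrix}0&i\\i&0\end{pmatrix},\qquad
Y(\pi,\lambda)=e^{i\lambda\Lambda\pi/2}G_{\pi/2}\,e^{i\lambda\Lambda\pi/2}
=G_{\pi/2}.$$
Periodic $bc$ are regular, but for them $\Delta\equiv\det(I-G_{\pi/2})=2$. So
the spectrum is empty.\vspace{2mm}

2. {\em The rate of decay of Fourier coefficients.} Consider (\ref{i2}) with
\begin{equation}\label{tri}
\begin{gathered}
Q=0,\qquad P=\sum_{k\in2\Z}\gamma_ke^{ikx},\qquad
\sum_k\frac{|\gamma_k|}{1+|k|}<\infty,\\
y_1(\pi)=y_1(0),\qquad y_2(\pi)=-y_2(0).
\end{gathered}
\end{equation}
These $bc$ are strictly regular. The potential need not belong to $\mathcal P$,
but $X(x)=\int_0^xP$ is continuous, and $\Phi^\eps$ converges uniformly to
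$\left(\begin{smallmatrix}1&iX\\0&1\end{smallmatrix}\right)$. So (\ref{def}) and
(\ref{res}) still apply. The matrix $Y$ is triangular, with the same diagonal as
$Y^0$. Hence $\Delta=\Delta^0$, and the spectrum is $\Z$, with simple
eigenvalues. Let $P_n$ be the root projection at $n\in\Z$.

\begin{Theorem}\label{sharp}
(a) Let $\omega$ be positive and nonincreasing. The norms $\|P_n\|$ are bounded
uniformly in $n$ and in all trigonometric polynomials $P$ with
$|\gamma_k|\le\omega(|k|)$ if and only if $\sum_{k\ge1}\omega(k)/k<\infty$.

(b) For every $s\in(0,1)$ there is a potential (\ref{tri}) with
$\gamma_k=O((\log|k|)^{-s})$ whose eigenfunctions do not form a basis.
\end{Theorem}

\begin{proof}
Let $P$ be a trigonometric polynomial and let $n$ be odd. Since $L$ is
triangular, $P_n$ maps $(0,e^{inx})$ to the eigenfunction $(y_1,e^{inx})$, where
$y_1$ is periodic and $iy_1'+Pe^{inx}=ny_1$. Write
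$y_1=\sum_{l\in2\Z}c_le^{-ilx}$. Then
$$(n-l)c_l=\frac1\pi\int_0^\pi Pe^{i(n+l)x}dx
=\frac{2i}\pi\sum_k\frac{\gamma_k}{k+n+l}.$$
We have $\|P_n\|\ge|c_{n\pm1}|$, and the numbers $2n\pm1$ run over all odd
integers. Therefore
\begin{equation}\label{low}
\sup_n\|P_n\|\ge\frac2\pi\Big|\sum_k\frac{\gamma_k}{k+j}\Big|
\qquad\text{for every odd } j .
\end{equation}
For a general potential (\ref{tri}), the matrices $\Phi$ of the partial sums of
$P$ converge uniformly. So each $P_n$ converges in norm, and (\ref{low}) remains
true.

(a) If the series converges, the uniform bound follows from Lemma~\ref{ex}(b)
and the remark after Theorem~\ref{main}. If it diverges, take
$\gamma_k=\omega(k)$ for $0<k\le K$ and $\gamma_k=0$ otherwise. For $j=1$ the
right side of (\ref{low}) tends to infinity with $K$.

(b) Let $\gamma_k=l^{-s}$ for even $k$ with $8^l<k\le8^l+2^l$, $l\ge1$, and let
$\gamma_k=0$ otherwise. Then (\ref{tri}) holds and
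$\gamma_k=O((\log|k|)^{-s})$. For $j=1-8^l$, the $l$-th block contributes at
least $c\,l^{1-s}$ to the sum in (\ref{low}), and the other blocks contribute
$O(1)$. So $\sup_n\|P_n\|=\infty$. If the eigenfunctions formed a basis, the
$P_n$ would be its coordinate projections and would be uniformly bounded.
\end{proof}

In particular, the condition $q<\infty$ in Theorem~\ref{dirac}(c) cannot be
replaced by $v_k\to0$, even if only the basis property is required.

\end{document}
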